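# A Short Proof for Massively Parallel Approximate Shortest Paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dory and Matar showed that $(1+\epsilon)$-approximate single-source distances in an unweighted undirected graph can be computed in $\mathrm{poly}(\log\log n)$ rounds of massively parallel computation (MPC), with one machine of near-linear memory and slightly superlinear total memory. Their proof builds a hopset for short distances one scale at a time, and then uses it to build an emulator for long distances.

We give a short proof with no distance scales and no emulator. It maintains one inequality, uses one Bellman–Ford subroutine, and takes only basic MPC primitives such as sorting from the literature. The memory bounds are unchanged. The round complexity drops to $O((\log\log n)^2)$ for fixed parameters, and the graph may be weighted. Their distance oracle theorem follows from the same tools.

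## 1 Introduction

In the MPC model [KSV10, GSZ11], the edges of a graph with $n$ vertices and $m$ edges are spread over machines of limited memory, and the cost of an algorithm is its number of communication rounds. A machine holds $\tilde O(n)$ words in the *near-linear* regime. It holds $O(n^\gamma)$ words, for a constant $\gamma<1$, in the *sublinear* regime. The *heterogeneous* regime [FHO22] has one near-linear machine, and all the others are sublinear.

**Distances in MPC.** Single-source shortest paths (SSSP) can be approximated within $1+\epsilon$ in polylogarithmically many rounds [Li20, ASZ20]. With a near-linear machine, spanners give an $O(\log n)$-approximation in constantly many rounds [DFKL21, FHO22]. Dory and Matar [DM24] obtained a $(1+\epsilon)$-approximation for unweighted graphs in
$$\tilde O\!\left(\frac{\log\log n}{\epsilon\rho}\right)^{1/\rho+2} \tag{1}$$
rounds, with total memory $\tilde O((m+n^{1+\rho})n^\rho)$.

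**Subsequent work.** Cho, Dory, Maus and de Vos [CDMV26] derandomized that algorithm by means of deterministic hitting sets. Chang and Quek [CQ26] treated weighted graphs. In $O((\log\log n)^2)$ heterogeneous rounds they build an oracle that answers single-source queries in $O(1)$ rounds, with approximation factor $O(1/\gamma^2)$. As far as we know, the factor $1+\epsilon$ has been reached only through the hopset and emulator of [DM24].

**Question 1.1.** *Can one direct argument give a $(1+\epsilon)$-approximation for all distances, short and long, in $\mathrm{poly}(\log\log n)$ rounds?*

### 1.1 Our Contribution

We give such an argument. Throughout, $G=(V,E)$ is undirected with positive integer weights bounded by $\mathrm{poly}(n)$. The parameters are $0<\epsilon<1$ and $\rho\in[1/\log\log n,\,1/2]$, and
$$T=O\!\left(\frac{(\log\log n)^2}{\epsilon}\right)+O\!\left(\frac1{\epsilon\rho}\right)^{\lceil1/\rho\rceil-1}.$$

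**Single-source shortest paths.**

**Theorem 1.2.** *A randomized algorithm computes $(1+\epsilon)$-approximate SSSP in $G$ with high probability (w.h.p.), in $O(T/\gamma)$ rounds of heterogeneous MPC with total memory $\tilde O((m+n^{1+\rho})n^\rho)$.*

The quantity $T$ is bounded by (1) over the whole parameter range, and a heterogeneous algorithm also runs in the near-linear regime. Hence Theorem 1.2 contains the main theorem of Dory and Matar [DM24, Theorem 1.1], including its form with a single large machine. In addition, it allows weights, and the exponent of $\log\log n$ does not depend on $\rho$. The same bounds hold for $O(n^\rho)$ sources, still with one large machine.

**All-pairs shortest paths.** We also recover their second result [DM24, Theorem 1.2], with the same two improvements.

**Theorem 1.3.** *For every integer $2\le k\le1/\rho$, a distance oracle for $G$ of size $\tilde O(kn^{1+1/k})$ and stretch $(1+\epsilon)(2k-1)$ can be built w.h.p. in $O(T/\gamma)$ rounds of heterogeneous MPC with total memory $\tilde O((m+n^{1+\rho})n^{1/k})$. A query takes $O(1)$ rounds.*

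## 2 Technical Overview

**One invariant.** We add shortcut edges to $G$ and keep a set $A$ of *active* vertices. The invariant says that, for all $u$ and $v$, some walk with few edges and weight at most about $d_G(u,v)$ leads from $u$ either to $v$ or to an active vertex. For $A=V$ this is trivial. For $A=\emptyset$ it says that the shortcuts form a hopset, so a few Bellman–Ford steps solve SSSP. The task is therefore to empty $A$.

**Thinning the active set.** The invariant lets us reroute a shortest path, at little extra cost, so that it visits $A$ every few hops. We cut the path into segments, each at least as long as the way from its first vertex to $A$. We then make a detour to $A$ from only the *shortest of every $q$ consecutive segments*. This costs a factor $1+2/q$, however much the segment lengths vary, which is why no distance scales are needed.

Each active vertex now reports its nearest few-hop active neighbors to the large machine. That machine shortcuts arbitrarily long paths among these reports. The invariant then holds for a random sample of $A$, with $O(q)$ times as many hops. When $|A|=n/x$ there is room for about $x$ reports per vertex, so $|A|$ falls to about $n/x^2$.

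**Keeping the hop count small.** If every vertex is joined to about $n^\rho$ nearest vertices, the hop count returns to $1$. The price is about $n^{1-\rho}$ new active vertices. We do this after each of the first $\log\log n$ thinnings, which bring $|A|$ down to $n^{1-\rho}$. Fewer than $1/\rho$ further thinnings empty $A$.

**Comparison to previous approaches.** Most of the ingredients are known.

- Doubly exponential sampling, and the alternative "reach the target or reach the next sample", come from the analysis of Thorup–Zwick emulators and hopsets [TZ06, HP19, EN17].
- The Bellman–Ford subroutine is the source detection of Lenzen and Peleg [LP13]. Related MPC explorations appear in [DN19, DM24].
- Graphs of few-hop distances on a sample go back to Ullman and Yannakakis [UY91].
- Cutting a path where it leaves nearest-neighbor balls is the method behind the subemulators of [ASZ20] and the skeleton graphs of [BCC+24]. These visit the sample from every segment and lose a constant factor. Hierarchies of such graphs are used in [ASZ20] and, in the heterogeneous regime, in [CQ26], which is the closest precedent for our first stage.

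The parallel near-exact hopsets of [EN17, CDKL19, DM24] double a distance range or a hop range in each iteration. What we add is the shortest-segment rule and the two procedures built on it, which remove that iteration.

### 2.1 Outline

Section 3 presents the two procedures and proves that they maintain the invariant. Section 4 combines them into a hopset. Sections 5 and 6 deduce Theorems 1.2 and 1.3.

### 2.2 Preliminaries

**The model.** One machine $M^*$ has $\tilde O(n)$ words of $O(\log n)$ bits. The other machines, called *small*, have $\Theta(n^\gamma)$ words each. In a round, a machine may send and receive as many words as it can store. We take $V=\{1,\dots,n\}$ with $n$ sufficiently large, and $\log$ is to base 2. The following is the only external result we use.

**Fact 2.1** ([GSZ11, Lemma 2.2, Theorem 3.2 and Section 4.3]). *Let $N\le\mathrm{poly}(n)$. W.h.p., in $O(1/\gamma)$ rounds and with $\tilde O(N)$ total memory, the small machines can sort $N$ records, compute the prefix sums of $N$ numbers, or perform $N$ concurrent reads or writes on an array of $N$ cells.*

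**Notation.** Write $d=d_G$. Our algorithm maintains an undirected graph $W\supseteq G$ on $V$ with $|W|$ edges, loops and parallel edges allowed. Let $d_W^{(h)}(u,v)$ be the least weight of a $u$–$v$ walk in $W$ with at most $h$ edges. Let $d_W^{(h)}(u,X)=\min_{v\in X}d_W^{(h)}(u,v)$. An empty minimum is $\infty$.

Every edge we add has the weight of some walk in $G$ between its endpoints. Thus $d_W^{(h)}\ge d$ at all times, and only upper bounds need proof. The added edges form a *$(1+\epsilon,\beta)$-hopset* if $d_W^{(\beta)}\le(1+\epsilon)d$.

## 3 The Framework

A *state* consists of the graph $W$, a set $A\subseteq V$ and an integer $\beta\ge1$. It has *stretch* $\alpha\ge1$ if
$$d_W^{(\beta)}\bigl(u,\,A\cup\{v\}\bigr)\le\alpha\,d(u,v)\qquad\text{for all }u,v\in V. \tag{2}$$
We describe one procedure that shrinks $A$ and another that resets $\beta$.

### 3.1 Lists and Sampling

Let $X\subseteq V$ and $f:X\to[0,\infty]$. The *$\mu$-list* of $f$ consists of the $\mu$ lexicographically smallest pairs $(f(a),a)$ with $f(a)<\infty$. If there are fewer such pairs, it contains all of them.

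Fix a constant $c\ge3$. For $x\ge1$, put $\mu(x)=\lceil8cx\ln n\rceil$. Let $\mathrm{Sample}(X,x)$ be the set obtained by $\lfloor|X|/(4x)\rfloor$ independent uniform draws from $X$.

**Lemma 3.1.** *Fix $f$ and let $R=\mathrm{Sample}(X,x)$. With probability at least $1-n^{-c}$, for every $a\in X$ with $f(a)<\infty$, the $\mu(x)$-list of $f$ contains a vertex $b\in R\cup\{a\}$ with $f(b)\le f(a)$.*

*Proof.* If $a$ is on the list, take $b=a$. If some $a$ with $f(a)<\infty$ is not on the list, then the list has $\mu(x)$ entries, and any listed $b\in R$ works for all such $a$. In this case $|X|\ge4x$, so there are at least $|X|/(8x)$ draws. They all miss the list with probability at most $(1-\mu(x)/|X|)^{|X|/(8x)}\le n^{-c}$. ∎

We apply the lemma to $O(n\log\log n)$ lists in total, always with a sample drawn after the list is determined. By a union bound, w.h.p. its conclusion holds every time. We assume this from now on.

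### 3.2 Selecting Edges

When a list belongs to a vertex $v$, each entry $(t,a)$ defines a *list edge* $\{v,a\}$ of weight $t$. The first procedure takes a real $x\ge1$ and an integer $q\ge1$.

> **Algorithm 1: Thin$(x,q)$**
>
> 1. Let $h=6q\beta$. For each $a\in A$, compute the $\mu(x)$-list of $d_W^{(h)}(a,\cdot)$ on $A$. The list edges form a graph $K$ on $A$. Send $K$ to $M^*$.
> 2. On $M^*$, for each $a\in A$, compute the $\mu(x)$-list of $d_K(a,\cdot)$ on $A$. Add these list edges to $W$.
> 3. Set $A\gets\mathrm{Sample}(A,x)$ and $\beta\gets13q\beta$.

> **Algorithm 2: Flatten**
>
> 1. For each $v\in V$, compute the $\mu(n^\rho)$-list of $d_W^{(\beta)}(v,\cdot)$ on $V$. Then add all the list edges to $W$.
> 2. Set $A\gets A\cup\mathrm{Sample}(V,n^\rho)$ and $\beta\gets1$.

### 3.3 Implementation and Round Complexity

Lists of hop-limited distances are computed by Bellman–Ford, with truncation after each step.

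**Lemma 3.2.** *Given $X\subseteq V$, $h\ge1$ and $\mu\le\mathrm{poly}(n)$, the small machines can compute the $\mu$-lists of $d_W^{(h)}(v,\cdot)$ on $X$, for all $v\in V$, w.h.p. in $O(h/\gamma)$ rounds with total memory $\tilde O((|W|+n)\mu)$.*

*Proof.* We may assume $h\le n$, since further hops do not help. Give each vertex a loop of weight zero, and let $L_j(v)$ be the list of $v$ for $j$ hops. Then $L_0(v)=\{(0,v)\}$ for $v\in X$, and $L_0(v)$ is empty otherwise.

For each edge $\{v,u\}$ of weight $w$ and each $(t,a)\in L_j(u)$, give $v$ the *candidate* $(w+t,a)$. Its value is at least $d_W^{(j+1)}(v,a)$. We claim that every entry of $L_{j+1}(v)$ is a candidate. Let $a$ be on that list, and choose an edge $\{v,u\}$ of weight $w$ with $d_W^{(j+1)}(v,a)=w+d_W^{(j)}(u,a)$. For all $b\in X$ we have $d_W^{(j+1)}(v,b)\le w+d_W^{(j)}(u,b)$. So any $b$ that precedes $a$ in the $j$-hop order at $u$ also precedes it in the $(j+1)$-hop order at $v$. There are fewer than $\mu$ such $b$, hence $a$ is on $L_j(u)$. This proves the claim.

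Consequently, $L_{j+1}(v)$ is obtained by keeping the best candidate for each $a$, and then the best $\mu$ of these.

Store the lists in an $n\times\mu$ array. For each directed edge and each list position, two reads produce the corresponding candidate. Sort by $(v,a,\text{value})$ to remove duplicates. Then sort by $(v,\text{value},a)$ and keep the first $\mu$ records of each $v$. One step thus takes a constant number of operations from Fact 2.1 on $O((|W|+n)\mu)$ records. ∎

**Corollary 3.3.** *If $x\le n^\rho$ and $|A|\le n/x$, then Thin$(x,q)$ takes $O(q\beta/\gamma)$ rounds. Flatten takes $O(\beta/\gamma)$ rounds. Each procedure adds $\tilde O(n^{1+\rho})$ edges and uses $\tilde O((|W|+n)n^\rho)$ total memory.*

*Proof.* Step 1 of each procedure uses Lemma 3.2. In Thin, $M^*$ receives and returns at most $|A|\mu(x)=O(n\log n)$ edges. It runs Dijkstra's algorithm from one vertex at a time and retains only the lists. It also stores $A$ and draws the samples. ∎

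### 3.4 Analysis of the Stretch

We first reroute a shortest path so that it visits $A$ frequently.

**Lemma 3.4.** *Suppose the state has stretch $\alpha$, and let $h=6q\beta$ for an integer $q\ge1$. For all $u\ne v$ with $d(u,v)<\infty$, there is a sequence $u=a_0,a_1,\dots,a_p,a_{p+1}=v$, with $p\ge0$ and $a_1,\dots,a_p\in A$, such that*
$$\sum_{i=0}^{p}d_W^{(h)}(a_i,a_{i+1})\le\Bigl(1+\frac2q\Bigr)\alpha\,d(u,v). \tag{3}$$

*Proof.* Write $r(y)=d_W^{(\beta)}(y,A)$. Cut a shortest $u$–$v$ path of $G$ into consecutive segments, beginning at $u$. The segment that starts at $y$ ends at the first later vertex $z$ with $\alpha\,d(y,z)\ge r(y)$, or at $z=v$ if there is no such vertex.

Let $z'$ be the predecessor of $z$ on the path. We have $d_W^{(\beta)}(y,z')\le\alpha\,d(y,z')$. This is trivial if $z'=y$. Otherwise it follows from (2), because $r(y)>\alpha\,d(y,z')$. Appending the edge $\{z',z\}$ gives a $y$–$z$ walk with at most $2\beta$ edges and weight at most $\alpha\,d(y,z)$. Replace every segment by such a walk. The result is a $u$–$v$ walk of weight at most $\alpha\,d(u,v)$.

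Set the last segment aside. Each of the others satisfies $r(y)\le\alpha\,d(y,z)$. Group them in order into blocks of $q$, leaving fewer than $q$ over at the end. In each block choose the segment that is shortest in $G$. At its first vertex $y$, insert a round trip to $A$ of weight $2r(y)$, with at most $\beta$ edges in each direction. This weight is at most $2\alpha/q$ times the length of the block in $G$. Hence all the trips together weigh at most $(2\alpha/q)\,d(u,v)$.

Let $a_1,\dots,a_p\in A$ be the turning points of the trips. For $0\le i\le p$, the walk from $a_i$ to $a_{i+1}$ covers at most $2q$ segments and two half-trips. It therefore has at most $4q\beta+2\beta\le h$ edges, and (3) follows. ∎

**Lemma 3.5.** *Thin$(x,q)$ turns a state of stretch $\alpha$ into a state of stretch $(1+2/q)\alpha$.*

*Proof.* Let $(W,A,\beta)$ be the old state, and let $W'$ and $A'$ be the new graph and set. Fix $u\ne v$ at finite distance, and take the sequence from Lemma 3.4. Since $2h+1\le13q\beta$, it suffices to find a walk in $W'$ from $u$ to $A'\cup\{v\}$ with at most $2h+1$ edges and weight at most the sum in (3). For $p=0$ this is immediate. Suppose $p\ge1$, and let $D=\sum_{i=1}^{p-1}d_W^{(h)}(a_i,a_{i+1})$.

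Apply Lemma 3.1 to the lists of Step 1. For $1\le i<p$, it gives an edge of $K$ from $a_i$ to $A'\cup\{a_{i+1}\}$ of weight at most $d_W^{(h)}(a_i,a_{i+1})$. Follow these edges from $a_1$ until they reach a vertex $z\in A'\cup\{a_p\}$. Then $d_K(a_1,z)\le D$.

Now apply Lemma 3.1 to the list of $a_1$ in Step 2. It gives an edge of $W'$, of weight at most $D$, from $a_1$ to some $b\in A'\cup\{z\}\subseteq A'\cup\{a_p\}$.

Go from $u$ to $a_1$ along a lightest walk with at most $h$ edges, and take this edge to $b$. If $b\in A'$, stop. Otherwise $b=a_p$, and we continue to $v$ along a lightest walk with at most $h$ edges. ∎

**Lemma 3.6.** *Flatten preserves the stretch of the state.*

*Proof.* Let $d(u,v)<\infty$. By (2), before the call some $z\in A\cup\{v\}$ has $d_W^{(\beta)}(u,z)\le\alpha\,d(u,v)$. Let $R$ be the sample. By Lemma 3.1, a single new edge of at most that weight joins $u$ to $R\cup\{z\}\subseteq(A\cup R)\cup\{v\}$. ∎

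## 4 Near-Exact Hopsets

Set
$$\ell_1=\lceil\log\log n\rceil,\qquad \ell_2=\lceil1/\rho\rceil-1,\qquad q_j=\lceil8\ell_j/\epsilon\rceil,\qquad x_i=\min\{2^{2^i-1},\,n^\rho\}.$$

> **Algorithm 3: Hopset**
>
> 1. Set $W\gets G$, $A\gets V$ and $\beta\gets1$.
> 2. For $i=0,\dots,\ell_1-1$, run Thin$(x_i,q_1)$ and then Flatten.
> 3. Run Thin$(n^\rho,q_2)$ a total of $\ell_2$ times.

### 4.1 Analysis of the Size

**Lemma 4.1.** *Every call Thin$(x,q)$ starts with $|A|\le n/x$, and the algorithm ends with $A=\emptyset$.*

*Proof.* We show that $|A|\le n/x_i$ after $i$ iterations of Step 2. This holds for $i=0$, as $x_0=1$. Since $x_{i+1}\le2x_i^2$ and $x_{i+1}\le n^\rho$, the next iteration leaves
$$|A|\le\frac n{4x_i^2}+\frac n{4n^\rho}\le\frac n{x_{i+1}}.$$
We have $2^{2^{\ell_1}-1}\ge n/2\ge n^\rho$, so Step 3 starts with $|A|\le n^{1-\rho}$. Each of its calls shrinks $A$ by a factor of at least $4n^\rho$. In the end $|A|\le4^{-\ell_2}n^{1-(\ell_2+1)\rho}<1$. ∎

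Thus Corollary 3.3 applies to all $O(\log\log n)$ calls. They add $\tilde O(n^{1+\rho})$ edges and use $\tilde O((m+n^{1+\rho})n^\rho)$ total memory.

### 4.2 Analysis of the Stretch

The initial state has stretch 1, since $A=V$. By Lemmas 3.5 and 3.6, the final state has stretch
$$(1+2/q_1)^{\ell_1}(1+2/q_2)^{\ell_2}\le e^{\epsilon/2}\le1+\epsilon.$$
As $A=\emptyset$, inequality (2) now reads $d_W^{(\beta)}\le(1+\epsilon)d$. Step 3 starts with $\beta=1$, so it ends with
$$\beta=(13q_2)^{\ell_2}\le\bigl(117/(\epsilon\rho)\bigr)^{\ell_2}.$$

### 4.3 Round Complexity

Each iteration of Step 2 starts with $\beta=1$ and takes $O(q_1/\gamma)$ rounds. The costs in Step 3 grow geometrically and sum to $O(\beta/\gamma)$, where $\beta$ is the final value. The total is $O((\ell_1q_1+\beta)/\gamma)=O(T/\gamma)$.

To keep all numbers within $O(1)$ words, discard after each call the edges heavier than $2n$ times the largest input weight. No walk witnessing (2) uses such an edge, because $\alpha\le2$ throughout.

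We have proved the following.

**Theorem 4.2.** *W.h.p., Algorithm 3 computes a $(1+\epsilon,\beta)$-hopset of $G$ with $\tilde O(n^{1+\rho})$ edges and $\beta\le(117/(\epsilon\rho))^{\lceil1/\rho\rceil-1}$. It takes $O(T/\gamma)$ rounds of heterogeneous MPC and $\tilde O((m+n^{1+\rho})n^\rho)$ total memory.*

## 5 Application to Single and Multiple Sources

*Proof of Theorem 1.2.* Let $S$ be a set of $O(n^\rho)$ sources, for instance a single vertex. Compute $W$ and $\beta$ by Theorem 4.2. Apply Lemma 3.2 with $X=S$, $\mu=|S|$ and $h=\beta$. No list is truncated, so we obtain $d_W^{(\beta)}(s,v)$ for all $s\in S$ and $v\in V$, a missing entry meaning $\infty$. This value lies between $d(s,v)$ and $(1+\epsilon)d(s,v)$. The step takes $O(\beta/\gamma)$ rounds and $\tilde O((m+n^{1+\rho})n^\rho)$ total memory. ∎

## 6 All Pairs with Constant Query Time

We express the Thorup–Zwick oracle [TZ05] in terms of lists. Building it on a hopset follows [DN19], and letting the hop limit grow with the level is an idea of [DM24].

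### 6.1 Preprocessing and Queries

Compute $W$ and $\beta$ by Theorem 4.2, and set $A_0=V$. For $i=0,\dots,k-1$, do the following.

1. For each $v\in V$, compute the $\mu(n^{1/k})$-list $B_i(v)$ of $d_W^{((i+1)\beta)}(v,\cdot)$ on $A_i$.
2. Set $A_{i+1}=\mathrm{Sample}(A_i,n^{1/k})$.

Then $|A_k|\le4^{-k}$, so $A_k=\emptyset$. The *sketch* of $v$ is $B(v)=\bigcup_iB_i(v)$. It contains $(0,v)$.

A query $(u,v)$ returns the minimum of $t+t'$ over all entries $(t,w)\in B(u)$ and $(t',w)\in B(v)$ with a common vertex $w$.

### 6.2 Analysis of the Stretch

**Lemma 6.1.** *The answer to a query $(u,v)$ lies between $d(u,v)$ and $(1+\epsilon)(2k-1)d(u,v)$.*

*Proof.* The lower bound is the triangle inequality. For the upper bound, assume $d(u,v)<\infty$ and put $\Delta=d_W^{(\beta)}(u,v)\le(1+\epsilon)d(u,v)$.

Call $i\in\{0,\dots,k\}$ *good* if some $y\in\{u,v\}$ has an entry $(t,w)\in B(y)$ with $w\in A_i$ and $d_W^{(i\beta)}(y,w)\le t\le i\Delta$. The index 0 is good and the index $k$ is not. Take the largest good $i$, with its $y$ and $(t,w)$, and let $z$ be the other query vertex.

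Concatenating walks gives $d_W^{((i+1)\beta)}(z,w)\le(i+1)\Delta$. By Lemma 3.1, $B_i(z)$ has an entry $(t',b)$ with $b\in A_{i+1}\cup\{w\}$ and $t'=d_W^{((i+1)\beta)}(z,b)\le(i+1)\Delta$. Since $i+1$ is not good, $b=w$. The answer is therefore at most $t+t'\le(2i+1)\Delta\le(2k-1)\Delta$. ∎

### 6.3 Size and Round Complexity

*Proof of Theorem 1.3.* Lemma 6.1 gives the stretch. Each sketch has $\tilde O(kn^{1/k})$ entries, which gives the size.

By Lemma 3.2, computing the sketches takes $O(k^2\beta/\gamma)$ rounds and $\tilde O((m+n^{1+\rho})n^{1/k})$ total memory. This memory also suffices for the hopset, because $\rho\le1/k$. Since $k\le\ell_2+1\le2^{\ell_2}$, the factor $k^2$ changes only the constant in the base of the second term of $T$.

Store each sketch in an array block determined by its vertex. To answer a query, $M^*$ requests the two blocks, receives their $\tilde O(\sqrt n)$ words, and computes the minimum locally. This takes $O(1)$ rounds. ∎
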